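\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Exact simulation of classical-quantum channels at the max-information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one use of any classical-quantum channel can be simulated exactly, with shared entanglement and a message of fixed length, at a cost within an absolute constant of its max-information. This is the optimal cost even when arbitrary no-signalling correlations are allowed. It follows that, at every positive error, the cost with finite-dimensional entanglement is the smooth max-information, up to the same constant.
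\end{abstract}

\maketitle

\section{Introduction}

A classical-quantum channel is a family of states $\rho=(\rho_x)$ on $\C^d$. To simulate it, Alice, who knows $x$, measures her half of an entangled state and sends one of $m$ messages to Bob, who must then produce $\rho_x$. The task is also called remote state preparation, or visible message compression. It describes the sender's part in every one-way protocol with classical inputs.

There is a simple lower bound on $m$, namely
$$\lambda(\rho)=\min\{\lambda:\ \text{there is a state $\sigma$ with $\rho_x\le\lambda\sigma$ for all $x$}\}.$$
The number $I_{\max}=\log_2\lambda(\rho)$ is the max-information of the channel. If the entanglement is replaced by arbitrary no-signalling correlations, then $\lceil\lambda(\rho)\rceil$ messages suffice for an exact simulation. This was proved by Cubitt, Leung, Matthews and Winter \cite{CLMW} for classical channels, and by Duan and Winter \cite{DW} in general; see \cite{FWTB} for positive error. The problem considered here is how close entanglement comes to this bound.

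The general method available so far is rejection sampling \cite{JRS}\cite{BHLSW}. It reaches error $\eps$ with about $\lambda(\rho)\ln(1/\eps)$ messages. It underlies the one-shot bounds of Bab Hadiashar, Nayak and Renner \cite{BNR} and the comparison with no-signalling by Berta, Fawzi and Oufkir \cite{BFO}, and it says nothing at $\eps=0$. For exact simulation one has teleportation, with $d^2$ messages, and better protocols for special families. Notably, Lalonde \cite{La} uses Clifford modules to prepare all real pure states with $d$ messages whenever there is a Hadamard matrix of order $d$. We know of no earlier bound on the exact cost in terms of $\lambda(\rho)$ alone.

We prove (Theorem \ref{main}) that the least number $m(\rho)$ of messages in an exact simulation satisfies
$$\lambda(\rho)\ \le\ m(\rho)\ \le\ 3\cdot10^6\,\lambda(\rho)$$
for every channel, whatever the dimension and the number of inputs. The shared state is a unit vector in $\ell^2\otimes\ell^2$, and for some channels it must have infinite Schmidt rank. At error $\eps>0$, finite-dimensional entanglement suffices. The cost is then determined up to $22$ bits by the smooth max-information $I_{\max}^\eps$, with the same $\eps$ in the upper and lower bounds (Corollary \ref{smooth}). Table \ref{table} compares these results with the earlier ones. We have not optimized the constant or the amount of entanglement.

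\begin{table}[h]
\begin{tabular}{|lccc|}
\hline
simulation & lower bound & earlier upper bound & this paper\\
\hline
exact, classical output & $I_{\max}$ & $\log_2d$ & $I_{\max}+22$\\
exact, quantum output & $I_{\max}$ & $2\log_2d$ & $I_{\max}+22$\\
error $\eps>0$ & $I^\eps_{\max}$ & $I^{\eps-\delta}_{\max}+\log_2\log_2\frac1\delta+O(1)$ & $I^\eps_{\max}+22$\\
\hline
\end{tabular}
\vskip .3cm
\caption{General bounds on $\log_2m$. Here $0<\delta\le\min(\eps,1/2)$.}\label{table}
\end{table}

Nothing of the kind holds with shared randomness. Let $x$ range over the subsets of $\{1,\dots,d\}$ of size $d/2$, and let $\rho_x$ be the uniform distribution on $x$. For each value of the randomness, Bob's possible outputs must meet every $x$, so more than $d/2$ messages are needed. But $\lambda(\rho)=2$, so with entanglement a bounded number is enough. At the other extreme, the family of all pure states has $\lambda(\rho)=d$. For large $d$ our bound is then below the $d^2$ conjectured by Lo \cite{Lo}, and proved for oblivious protocols in \cite{LS}.

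Section 2 contains the lower bound and two examples that restrict the form of a general protocol. In Section 3 we show that a protocol which is correct up to a fixed multiplicative error can be made exact with ten times as many messages. In Section 4 we build such a protocol for an arbitrary channel. The last section treats finite-dimensional entanglement.

\section{Channels and protocols}

All Hilbert spaces are complex and separable, and inner products are linear in the second variable. We write $A=\C^d$ for the output space. The set of inputs $x$ is arbitrary.

A \emph{protocol with $m$ messages} consists of
\begin{itemize}
\item a unit vector in $H'\otimes H$;
\item for each $x$, a POVM on $H'$ with outcomes $c=1,\dots,m$;
\item quantum channels $\D_1,\dots,\D_m$ from $H$ to $A$.
\end{itemize}
Let $\omega$ be Bob's reduced state on $H$, and let $\omega_{x,c}$ be his unnormalized state given the outcome $c$. Then
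\begin{equation}\label{steer}
\omega=\sum_{c=1}^m\omega_{x,c},\qquad \omega_{x,c}\ge0,
\end{equation}
and the output is $\sum_c\D_c(\omega_{x,c})$. The protocol is \emph{exact} if the output is $\rho_x$ for all $x$.

Conversely, every decomposition \eqref{steer} comes from a measurement \cite{HJW}. Indeed, $\omega_{x,c}=\omega^{1/2}M_{x,c}\,\omega^{1/2}$ for a POVM $(M_{x,c})_c$ on the support of $\omega$, and Alice applies its transpose to her half of the canonical purification. We may therefore work on Bob's side only.

The following bound is well known.

\begin{proposition}\label{lower}
An exact protocol has at least $\lambda(\rho)$ messages.
\end{proposition}
\begin{proof}
We have $\rho_x\le\sum_c\D_c(\omega)$, and the right side has trace $m$.
\end{proof}

The next two propositions show that two natural restrictions on a protocol are each incompatible with a bound in terms of $\lambda(\rho)$.

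\begin{proposition}\label{infinite}
For every $n$ there is a channel with $\lambda(\rho)\le4$ such that every exact protocol with $\dim H<\infty$ has at least $n$ messages.
\end{proposition}
\begin{proof}
Let $e_0,\dots,e_n$ be orthonormal. For $1\le x\le n$, let $\rho_x$ be the pure state along $\psi_x=e_0+n^{-1/2}e_x$. Then $\rho_x\le2e_0e_0^*+\frac2n\sum_{y\ge1}e_ye_y^*$, so $\lambda(\rho)\le4$.

We may assume that $\omega$ is invertible. Write $\D_c(Z)=\tr_KV_cZV_c^*$ with an isometry $V_c:H\to A\otimes K$. Since $\rho_x$ is pure, $\omega_{x,c}$ is supported on $H_{x,c}=V_c^{-1}(\psi_x\otimes K)$. Hence $\sum_c\dim H_{x,c}\ge\dim H$ for each $x$. The $\psi_x$ are linearly independent, so $\sum_x\dim H_{x,c}\le\dim H$ for each $c$. Therefore $m\ge n$.
\end{proof}

Call an exact protocol \emph{clean} if, with $V_c$ as above, $V_c\omega_{x,c}V_c^*=\rho_x\otimes\tau_{x,c}$ for all $x$ and $c$. This says that Alice ends up with a purification of the output, as she can in teleportation. For pure states it is automatic.

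\begin{proposition}\label{clean}
For every $n$ there is a channel with $\lambda(\rho)\le2$ such that every clean protocol has at least $\sqrt{n/2}$ messages.
\end{proposition}
\begin{proof}
Let $A=\C^{n^2}\oplus\C^n$, and let $\pi$ be the maximally mixed state on the first summand. Put
$$\rho_x=(1-1/n)\pi+e_xe_x^*/n,$$
where $e_1,\dots,e_n$ is the standard basis of the second summand. Then $\lambda(\rho)\le2$ and $\tr\rho_x^2\le2/n^2$. By \eqref{steer} and the Cauchy--Schwarz inequality,
$$\tr\omega^2\le\frac{2m}{n^2}\sum_c\tr\tau_{x,c}^2\qquad\text{for each }x.$$
The diagonal block of $V_c\omega V_c^*$ on $e_x\otimes K$ dominates $\tau_{x,c}/n$. Hence $\sum_x\tr\tau_{x,c}^2\le n^2\tr\omega^2$ for each $c$. Summing the displayed inequality over $x$ gives $n\le2m^2$.
\end{proof}

Thus a general protocol must use infinite-dimensional entanglement, and Bob must discard a system that is correlated with his output.

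\section{Generalities on costs}

Fix the channel $\rho$. Let $X=(X_x)$ be a family of positive trace-class operators on a Hilbert space $H$. We say that $\cost(X)\le m$ if there are channels $\D_1,\dots,\D_m$ from $H$ to $A$, independent of $x$, and decompositions
$$X_x=\sum_{c=1}^mX_{x,c},\qquad X_{x,c}\ge0,\qquad \D_c(X_{x,c})=(\tr X_{x,c})\,\rho_x.$$
A nonzero \emph{constant} family of cost at most $m$ gives, after normalization, an exact protocol with $m$ messages. From now on we usually omit the index $x$.

\begin{lemma}\label{rules}
Costs obey the following rules.
\begin{enumerate}
\item If $X$ acts on $A\otimes K$ and $\tr_KX$ is a multiple of $\rho$, then $\cost(X)\le1$.
\item $\cost(X\otimes Y)\le\cost(X)$ for every positive trace-class family $Y$.
\item $\cost(X+X')\le\cost(X)+\cost(X')$.
\item Let the $W_j$ be isometries, independent of $x$, with mutually orthogonal ranges. If $\sum_j\tr X_j<\infty$, then $\cost(\sum_jW_jX_jW_j^*)\le\sup_j\cost(X_j)$.
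\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), Bob discards the extra factor. For (3), concatenate the lists of channels. For (4), let $\D_{j,c}$ be the channels for $X_j$, fix a state $\sigma$ on $A$, and put
$$\D_c(Z)=\sum_j\D_{j,c}(W_j^*ZW_j)+\tr\Big(\big(1-\sum_jW_jW_j^*\big)Z\Big)\sigma.\qedhere$$
\end{proof}

The next lemma will allow us to apply arbitrarily many different decodings to one space, with decreasing weights, at five times the cost of a single one.

\begin{lemma}\label{five}
Let $J\ge1$, $C=\C^J\oplus\C^J$, and let $e$ be a unit vector orthogonal to $C$. There are positive operators $\Gamma_1,\dots,\Gamma_J$ on $C$, each of trace $2$, with the following property. If $F_k,F_k'$ $(1\le k\le J)$ are families on $H$ of cost at most $m$, then
$$Z=ee^*\otimes\sum_k4^{1-k}F_k+\sum_k\Gamma_k\otimes(F_k+F'_k)$$
has cost at most $5m$ on $(\C e\oplus C)\otimes H$.
\end{lemma}
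\begin{proof}
Put $\alpha_k=2^{1-k}$ and $\theta_k=2^{-k}\pi$. Consider the Hermitian matrix of Cauchy type
$$G_{kk}=0,\qquad G_{jk}=\frac{i\,\alpha_j\alpha_k}{2\sin(\theta_k-\theta_j)}\quad(j\ne k).$$
For $j<k$ we have $\sin(\theta_j-\theta_k)\ge2^{-j}$, so $|G_{jk}|\le2^{1-k}$. The absolute values in row $j$ therefore add up to at most $j2^{1-j}\le1$, and $1\pm G\ge0$.

Choose vectors $u_k$ in the first summand of $C$ with Gram matrix $1+G$, and vectors $w_k$ in the second with Gram matrix $1-G$. Set $\Gamma_k=u_ku_k^*+w_kw_k^*$.

For each choice of sign, the vectors $z_{k,\pm}=u_k\pm w_k$ are mutually orthogonal. With $\zeta=e^{2\pi i/3}$ and $s\in\{0,1,2\}$, put
$$v_{k,s}=\alpha_ke+\zeta^se^{i\theta_k}u_k+\zeta^{2s}e^{-i\theta_k}w_k.$$
For fixed $s$ these are also mutually orthogonal, because for $j\ne k$
$$\langle v_{j,s},v_{k,s}\rangle=\alpha_j\alpha_k+2i\sin(\theta_k-\theta_j)G_{jk}=0.$$
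Averaging over the phases removes the cross terms, so
$$Z=\frac13\sum_s\sum_kv_{k,s}v_{k,s}^*\otimes F_k+\frac12\sum_\pm\sum_kz_{k,\pm}z_{k,\pm}^*\otimes F_k'.$$
Each of the five sums over $k$ has cost at most $m$, by Lemma \ref{rules}(4).
\end{proof}

\begin{proposition}\label{exact}
Let $\beta\ne0$ be a positive trace-class operator on a space $B$, independent of $x$. Suppose that a family $S$ satisfies
$$\tfrac{15}{16}\beta\le S\le\beta,\qquad\cost(S)\le m.$$
Then there is a nonzero constant family of cost at most $10m$.
\end{proposition}
\begin{proof}
Normalize so that $\tr\beta=1$, and put $\delta=1/16$ and $N=2d^2+3$. Consider $N+2$ registers, with the state
$$\Omega=\beta^{\otimes N}\otimes\frac{1_A}d\otimes\frac{1_A}d\qquad\text{on}\qquad H_0=B^{\otimes N}\otimes A\otimes A.$$
We attach to them $J=N+2d^2$ \emph{pieces} $S_1,\dots,S_J$. For $k\le N$, the piece $S_k$ is $S$ in register $k$. Each of the last two registers carries the $d^2$ pieces $d^{-2}W\rho W^*$, where $W$ runs over the Weyl operators; as in teleportation, these add up to $1_A/d$.

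Let $X_k$ be obtained from $\Omega$ by putting $S_k$ in its register. Say that a family is \emph{of type $k$} if it is $S_k$ tensored with a positive trace-class family on all the other tensor factors. Such families are closed under addition and have cost at most $m$.

We first complete each $X_j$ to $\Omega$, by rejection sampling. We claim that
\begin{equation}\label{complete}
\Omega-X_j=\sum_{k=1}^JY_{jk},
\end{equation}
where both $Y_{jk}$ and $s_{jk}X_k-Y_{jk}$ are of type $k$, and
$$s_{jk}=\begin{cases}\delta^{\max(1,k-1)}&j\le N,\ k\le N,\\ \delta^{k-1}&j>N,\ k\le N,\\ \delta^N&k>N.\end{cases}$$

Put $\eta=\beta-S$, so that $0\le\eta\le\delta\beta$. The operator $\Omega-X_j$ is a tensor product. In the register of $S_j$ it has the factor $\eta$ if $j\le N$, and a factor between $0$ and $1_A/d$ if $j>N$. Visit the registers $k=1,\dots,N$ with $k\ne j$ in order. In each, split $\beta=S+\eta$, call the first resulting term $Y_{jk}$, and continue with the second. At the end, choose one of the last two registers which does not carry $S_j$, and split its state into its $d^2$ pieces. This defines $d^2$ more terms $Y_{jk}$, and the remaining ones are set to zero. The number of factors $\eta$ in each term so defined is at least the exponent of $\delta$ in $s_{jk}$. This proves the claim.

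Now take $C$ and $\Gamma_k$ from Lemma \ref{five}, and put $H_n=C^{\otimes n}\otimes H_0$. Define positive operators $P_{n,k},Q_{n,k}$ on $C^{\otimes n}$, independent of $x$, by $P_{0,1}=1$, $P_{0,k}=0$ for $k>1$, and
$$Q_{n,k}=4^{k-1}\sum_js_{jk}P_{n,j},\qquad P_{n+1,k}=\Gamma_k\otimes Q_{n,k}.$$
The constant family will be
$$\omega=\bigoplus_{n\ge0}\Big(\sum_jP_{n,j}\Big)\otimes\Omega\qquad\text{on}\qquad\bigoplus_{n\ge0}H_n.$$

We check that it has finite trace. We have $\tr P_{n+1,k}=\sum_j2\cdot4^{k-1}s_{jk}\tr P_{n,j}$, and
$$\sum_{k\le N}2\cdot4^{k-1}s_{jk}\le\begin{cases}19/24&j\le N,\\8/3&j>N,\end{cases}\qquad\quad\sum_{k>N}2\cdot4^{k-1}s_{jk}\le4^{2d^2-N}=\frac1{64}.$$
Hence $p_n=\sum_{k\le N}\tr P_{n,k}+4\sum_{k>N}\tr P_{n,k}$ satisfies $p_{n+1}\le\frac{41}{48}p_n$, and $\tr\omega<\infty$.

It remains to bound the cost. The families
$$F_{n,k}=4^{k-1}\sum_jP_{n,j}\otimes Y_{jk},\qquad F'_{n,k}=Q_{n,k}\otimes X_k-F_{n,k}$$
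on $H_n$ are of type $k$. Identify $(\C e\oplus C)\otimes H_n$ with $H_n\oplus H_{n+1}$. By Lemma \ref{five} and \eqref{complete}, the family
$$Z_n=\Big(\sum_jP_{n,j}\otimes(\Omega-X_j)\Big)\oplus\Big(\sum_kP_{n+1,k}\otimes X_k\Big)$$
on this space has cost at most $5m$. When these are added, the dependence on $x$ cancels:
$$\omega=(Z_0+Z_2+Z_4+\cdots)+(X_1+Z_1+Z_3+\cdots),$$
with $X_1$ acting on $H_0$. Within each bracket the terms act on mutually orthogonal subspaces. By Lemma \ref{rules}, $\cost(\omega)\le10m$.
\end{proof}

Our last tool is a form of approximate randomization \cite{HLSW}\cite{Au}, adapted to blocks of very different sizes. Let $E=\bigoplus_nE_n$ be finite-dimensional, and put
$$\E(Y)=\bigoplus_n\frac{\tr(Y1_{E_n})}{\dim E_n}\,1_{E_n}.$$

\begin{lemma}\label{sample}
For every $m\ge1$ there are $\nu\ge1$ and unitaries $U_1,\dots,U_m$ on $E\otimes\C^\nu$, preserving each $E_n\otimes\C^\nu$, such that for all $Y\ge0$ on $E$
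$$\Big\|\frac1m\sum_cU_c(Y\otimes1)U_c^*-\E(Y)\otimes1\Big\|\le\frac{2\|Y\|}m+2\sqrt{\frac{\|Y\|\,\|\E(Y)\|}m}.$$
\end{lemma}
\begin{proof}
There are block-diagonal unitaries $g_1,\dots,g_q$ with $\E(Y)=\frac1q\sum_lg_lYg_l^*$: take all choices of a sign and a Weyl operator in each block.

Let $\mathcal G$ be the free product of $m$ copies of $\Z/q$, acting on $\ell^2(\mathcal G)$ by left translation. Let $p_{c,1},\dots,p_{c,q}$ be the minimal projections in the group algebra of the $c$-th copy. Put
$$a_c=\sum_l\big(g_lYg_l^*-\E(Y)\big)\otimes p_{c,l},\qquad\text{so that}\quad\|a_c\|\le\|Y\|.$$
We bound $\sum_ca_c$ by the argument of Voiculescu's inequality \cite{Vo}. Let $f_c$ be the projection onto the reduced words that begin in the $c$-th copy. The $f_c$ are mutually orthogonal, and $(1-f_c)p_{c,l}(1-f_c)=\frac1q(1-f_c)$. Therefore $(1-f_c)a_c(1-f_c)=0$, and
$$\sum_ca_c=\sum_cf_ca_cf_c+b+b^*,\qquad b=\sum_cf_ca_c(1-f_c).$$
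Moreover,
$$b^*b=\sum_c(1-f_c)a_c^2(1-f_c)=\big(\E(Y^2)-\E(Y)^2\big)\otimes\sum_c(1-f_c).$$
It follows that
\begin{equation}\label{free}
\Big\|\sum_ca_c\Big\|\le\|Y\|+2\sqrt{m\|Y\|\,\|\E(Y)\|}.
\end{equation}

Split $\C^\nu$ into $q$ orthogonal subspaces whose dimensions differ by at most one. Rotate the corresponding projections by $m$ independent Haar unitaries, obtaining projections $p^{(\nu)}_{c,l}$. We use the strong asymptotic freeness theorem of Collins and Male \cite{CM}: almost surely, the norm of every polynomial in the $p^{(\nu)}_{c,l}$ converges to the norm of the same polynomial in the $p_{c,l}$. The same then holds with matrix coefficients, since injective $*$-homomorphisms are completely isometric.

The coefficients of $\sum_ca_c$ are linear in $Y$, so the convergence is uniform on $\{\|Y\|\le1\}$. Hence, for some $\nu$ and some choice of the rotations, \eqref{free} holds for the $p^{(\nu)}_{c,l}$ and all $Y\ge0$, with an extra term $\|Y\|$ on the right. Take $U_c=\sum_lg_l\otimes p^{(\nu)}_{c,l}$.
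\end{proof}

\section{The protocol explicitly}

In this section we construct the family required by Proposition \ref{exact}. Write $\lambda=\lambda(\rho)\ge1$, and fix a state $\sigma$ with $\rho\le\lambda\sigma$. Restricting $A$, we may assume that $\sigma$ is invertible.

\begin{proposition}\label{approx}
There are a nonzero positive trace-class operator $\beta$, independent of $x$, and a family $S$ with
$$\tfrac{15}{16}\beta\le S\le\beta,\qquad\cost(S)\le3\cdot10^5\lambda.$$
\end{proposition}

If $\sigma$ is maximally mixed, this is the randomization used in \cite{BHLSW}, with the bound of \cite{Au}. In general the weight of $\rho$ on an eigenspace of $\sigma$ depends on $x$. We average it out against a widely spread spectrum, as is done with embezzling states \cite{vDH}\cite{AJ}. That alone fails near the largest eigenvalues of $\beta$. There we deform $\rho$ gradually, and repay the deformation further down the spectrum. This is where the protocol ceases to be clean, as Proposition \ref{clean} requires. The proof has four steps.

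\

\centerline{\bf Deformed states}

\

Round the eigenvalues of $\sigma$ up to powers of $2$. This gives
$$\xi=\sum_{i=0}^L2^{-i}\Pi_i,\qquad\sigma\le\xi\le2\sigma,$$
where $L\ge1$ and the $\Pi_i$ are orthogonal projections, possibly zero, with sum $1_A$. Put $a=2^{-L}$, so that $\rho+a\le2\lambda\xi$. For $0\le\gamma\le1$ define
$$R_\gamma=\frac{\rho(\rho+a)^{-\gamma}}{\tr\big(\rho(\rho+a)^{-\gamma}\xi^\gamma\big)}.$$
The powers with exponent in $[0,1]$ are operator monotone. Hence the denominator is at least $(2\lambda)^{-\gamma}$, and the numerator is at most $(\rho+a)^{1-\gamma}\le(2\lambda\xi)^{1-\gamma}$. Thus
\begin{equation}\label{R}
R_0=\rho,\qquad\tr(R_\gamma\xi^\gamma)=1,\qquad R_\gamma\le2\lambda\,\xi^{1-\gamma},\qquad R_\gamma\le\frac{2\lambda}a\,\rho.
\end{equation}
The states below $\lambda\sigma$ form a compact set, so $R_\gamma$ is uniformly continuous in $\gamma$, uniformly in $x$.

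Let $M$ be a large integer and $0<r<1$. For $j\ge0$ put
$$\phi_j=\min(1,j/M),\qquad\gamma_j=\begin{cases}1&j\le2M,\\3-j/M&2M\le j\le3M,\\0&j\ge3M.\end{cases}$$
Define $t_0=1$ and
$$t_{j+1}=2^{\gamma_j-1}t_j\quad(j<3M),\qquad t_{j+1}=\tfrac r2\,t_j\quad(j\ge3M).$$
For $p\in\{0,1\}$ let $J_p=\{j\ge0:\lfloor j/L\rfloor\equiv p\bmod2\}$, and put
$$h_p=\sum_{j\in J_p,\ j<3M}\phi_jt_j2^jR_{\gamma_j},\qquad\mu_p=\sum_{j\in J_p,\ j\ge3M}t_j2^j.$$
The number $\mu_p$ is finite and tends to infinity as $r\to1$. By \eqref{R}, $h_p$ is at most a multiple of $\rho$, with a factor independent of $r$ and $x$. So we can fix $r=r(M)\ge1-1/M$ such that $h_p\le\mu_p\rho/M$ for both $p$ and all $x$. Set
$$T_j=R_{\gamma_j}\quad(j<3M),\qquad T_j=\rho-h_p/\mu_p\quad(j\ge3M,\ j\in J_p).$$
Then
\begin{equation}\label{T}
(1-1/M)R_{\gamma_j}\le T_j\le R_{\gamma_j},\qquad\sum_{j\in J_p}\phi_jt_j2^jT_j=\mu_p\,\rho.
\end{equation}

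Below, $o(1)$ denotes a quantity that tends to $0$ as $M\to\infty$, uniformly in $x$ and in all indices, the channel being fixed. Since $\gamma_j$ changes by at most $1/M$ at each step,
\begin{equation}\label{ratio}
t_{j+i}/t_j=(1+o(1))\,2^{-(1-\gamma_j)i}\qquad(0\le i\le L).
\end{equation}

\

\centerline{\bf The levels}

\

Let $K_j=\C^{2^j}$ and $E_n=\C^{2^{n+1}}$ for $j,n\ge0$. On $\bigoplus_nE_n$ define
$$\beta_0=\bigoplus_nt_n1_{E_n},\qquad\phi=\bigoplus_n\phi_n1_{E_n}.$$
The operator $\beta_0$ has finite trace, because $r<1$.

Put $K=\bigoplus_{j<L}K_j$ and $E=\bigoplus_{n<2L}E_n$. There is an isometry $\iota:A\otimes K\to E$ that maps each $\Pi_iA\otimes K_j$ into $E_{i+j}$, since
$$\sum_i2^{n-i}\operatorname{rank}\Pi_i=2^n\tr\xi\le\dim E_n.$$
For $b\ge0$, tensor with $\C^{2^{bL}}$ and identify
$$K\otimes\C^{2^{bL}}=\bigoplus_{bL\le j<(b+1)L}K_j,\qquad E\otimes\C^{2^{bL}}=\bigoplus_{bL\le n<(b+2)L}E_n=:E^{(b)}.$$
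Let $\iota_b=\iota\otimes1$. The spaces $E^{(b)}$ with $b$ of a given parity are mutually orthogonal.

Define
$$X^{(b)}=\bigoplus_{bL\le j<(b+1)L}2\phi_jt_j\,T_j\otimes1_{K_j}.$$
By \eqref{T}, the marginal on $A$ of $\bigoplus_{b\equiv p}X^{(b)}$ is $2\mu_p\rho$. Hence
\begin{equation}\label{one}
\cost\Big(\bigoplus_{b\equiv p\bmod 2}X^{(b)}\Big)\le1\qquad(p=0,1).
\end{equation}

There is a positive operator $Y^{(b)}$ on $E$ such that, on $E^{(b)}$,
$$\beta_0^{-1/2}\,\iota_bX^{(b)}\iota_b^*\,\beta_0^{-1/2}=Y^{(b)}\otimes1.$$
We estimate its norm and its averages. The space $\iota_b(A\otimes K_j)$ is invariant under $\beta_0$, which acts on it as $\sum_it_{j+i}\Pi_i\otimes1$. By \eqref{ratio}, this is at least $(1-o(1))\,t_j\xi^{1-\gamma_j}\otimes1$. So \eqref{R} and \eqref{T} give
\begin{equation}\label{norm}
\|Y^{(b)}\|\le(4+o(1))\lambda.
\end{equation}
Next, $\sum_b\E(Y^{(b)})\otimes1$ acts on $E_n$ as the scalar
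$$\sum_{i=0}^{\min(L,n)}\phi_{n-i}\,\frac{t_{n-i}}{t_n}\,2^{-i}\tr(\Pi_iT_{n-i}).$$
If $n<L$, this scalar and $\phi_n$ are both $o(1)$. If $n\ge L$, then by \eqref{T}, \eqref{ratio} and the continuity of $R_\gamma$ it equals
$$\phi_n\sum_{i=0}^L2^{-\gamma_ni}\tr(\Pi_iR_{\gamma_n})+o(1)=\phi_n\tr(\xi^{\gamma_n}R_{\gamma_n})+o(1)=\phi_n+o(1).$$
Therefore
\begin{equation}\label{mean}
\Big\|\sum_b\E(Y^{(b)})\otimes1-\phi\Big\|=o(1),\qquad\|\E(Y^{(b)})\|\le1+o(1).
\end{equation}

\

\centerline{\bf Randomization}

\

Let $m_1=\lceil2^{17}\lambda\rceil$, and take $\nu$ and $U_1,\dots,U_{m_1}$ from Lemma \ref{sample} for the space $E$. They do not depend on $M$. Put
$$B=\Big(\bigoplus_nE_n\Big)\otimes\C^\nu,\qquad\beta=\beta_0\otimes1.$$
Tensoring $U_c$ with the identity of $\C^{2^{bL}}$ gives a unitary $U_{c,b}$ on $E^{(b)}\otimes\C^\nu$, which commutes with $\beta$. Define
$$S'=\frac1{m_1}\sum_c\sum_bU_{c,b}\big(\iota_bX^{(b)}\iota_b^*\otimes1\big)U_{c,b}^*.$$
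For fixed $c$ and a fixed parity of $b$, the sum is an isometric image of the family in \eqref{one} tensored with the identity of $\C^\nu$. Hence $\cost(S')\le2m_1$.

Apply Lemma \ref{sample} to each $Y^{(b)}$. The errors for $b$ of a given parity act on orthogonal spaces. By \eqref{norm} and \eqref{mean},
\begin{equation}\label{S1}
\|\beta^{-1/2}S'\beta^{-1/2}-\phi\otimes1\|\le\frac{16\lambda}{m_1}+8\sqrt{\frac\lambda{m_1}}+o(1)\le0.023+o(1).
\end{equation}

\

\centerline{\bf The first levels}

\

It remains to supply the weight $1-\phi_n$ on the levels $n<M$. Identify $A\otimes A$ with the matrices under the Hilbert--Schmidt product, so that the vector $Z$ has first marginal $ZZ^*$. Put
$$\Phi=\sigma^{1/2},\qquad\psi=\rho^{1/2}/\tr(\sigma^{1/2}\rho^{1/2}).$$
Then $\|\Phi\|=1$, $\langle\Phi,\psi\rangle=1$, and the first marginal of $\psi$ is a multiple of $\rho$. Also $\|\psi\|^2\le\lambda$, because $\sigma^{1/2}\ge\lambda^{-1/2}\rho^{1/2}$.

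Let $m_2=\lceil2^7\lambda\rceil$, choose an integer $\ell$ with $2^\ell\ge m_2d^2$, and assume $M\ge\ell$. For each $n<M$, choose isometries $V_1,\dots,V_{m_2}:\Phi^\perp\otimes E_n\to E_{n+\ell}$ with orthogonal ranges. Let
$$W_{c,\pm}:A\otimes A\otimes E_n\to E_n\oplus E_{n+\ell}$$
be the isometry that sends $\Phi\otimes h$ to $h$ and equals $\pm V_c$ on $\Phi^\perp\otimes E_n$. Then
$$\frac1{2m_2}\sum_{c,\pm}W_{c,\pm}(\psi\psi^*\otimes1)W_{c,\pm}^*=1_{E_n}+\Delta_n,\qquad0\le\Delta_n\le\frac\lambda{m_2}1_{E_{n+\ell}}.$$
This family has cost at most $2m_2$. Put
$$S''=\sum_{n<M}(1-\phi_n)(1_{E_n}+\Delta_n)\otimes1_{\C^\nu}.$$
The spaces $E_n\oplus E_{n+\ell}$ with $\lfloor n/\ell\rfloor$ of a given parity are mutually orthogonal, so $\cost(S'')\le4m_2$. Only levels below $2M$ occur, and on these $\beta$ is the identity. Hence
\begin{equation}\label{S2}
\|\beta^{-1/2}S''\beta^{-1/2}-(1-\phi)\otimes1\|\le2^{-7}<0.008.
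\end{equation}

\begin{proof}[Proof of Proposition \ref{approx}]
Since $0.023+0.008<1/31$, the estimates \eqref{S1} and \eqref{S2} give, for $M$ large,
$$\tfrac{30}{31}\beta\le S'+S''\le\tfrac{32}{31}\beta.$$
Take $S=\frac{31}{32}(S'+S'')$. Its cost is at most $2m_1+4m_2\le(2^{18}+2^9+6)\lambda<3\cdot10^5\lambda$.
\end{proof}

\begin{theorem}\label{main}
For every family $\rho$ of states on a finite-dimensional space, the least number $m(\rho)$ of messages in an exact protocol satisfies
$$\lambda(\rho)\le m(\rho)\le3\cdot10^6\,\lambda(\rho).$$
In the protocol giving the upper bound, Bob's output is $\rho_x$ conditionally on each message.
\end{theorem}
\begin{proof}
Combine Propositions \ref{lower}, \ref{exact} and \ref{approx}.
\end{proof}

For a classical channel $W$ with finite output alphabet, the states are diagonal and $\lambda=\sum_y\sup_xW(y|x)$. So the exact cost with entanglement is within $22$ bits of the no-signalling cost found in \cite{CLMW}.

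\section{Finite-dimensional entanglement}

Truncating the Schmidt decomposition of the shared vector, and renormalizing, changes all the outputs of a protocol by an arbitrarily small amount, uniformly in $x$. The number of messages stays the same. We draw two consequences.

For $\eps>0$, let $\lambda_\eps$ be the infimum of $\lambda(\rho')$ over the channels $\rho'$ with $\frac12\|\rho'_x-\rho_x\|_1\le\eps$ for all $x$, and put $I^\eps_{\max}=\log_2\lambda_\eps$.

\begin{corollary}\label{smooth}
Let $m_\eps$ be the least number of messages in a protocol with finite-dimensional entanglement whose output is within trace distance $\eps$ of $\rho_x$ for all $x$. Then, for every $\eps>0$,
$$I_{\max}^\eps\le\log_2m_\eps\le I_{\max}^\eps+22.$$
\end{corollary}
\begin{proof}
The lower bound is Proposition \ref{lower}, applied to the channel actually produced.

For the upper bound, choose $\rho'$ as above with $\lambda(\rho')\le1.1\lambda_\eps$, and $0<t<1$ with $t\lambda(\rho)\le0.1\lambda_\eps$. The channel $\rho''=(1-t)\rho'+t\rho$ is within $(1-t)\eps$ of $\rho$, and $\lambda(\rho'')\le1.2\lambda_\eps$. Simulate it by Theorem \ref{main}, and truncate with error at most $t\eps$. The number of messages is at most $3.6\cdot10^6\lambda_\eps<2^{22}\lambda_\eps$.
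\end{proof}

\begin{corollary}
A finite family of invertible states has an exact protocol with finite-dimensional entanglement and at most $2^{22}\lambda(\rho)$ messages.
\end{corollary}
\begin{proof}
Let $\lambda$ and $\sigma$ be as in Section 4, and let $\mathcal C$ be the set of all states below $1.2\lambda\sigma$. In the affine space of Hermitian matrices of trace one, $\mathcal C$ contains a closed trace-norm ball of some radius $t>0$ around each $\rho_x$.

Apply Theorem \ref{main} to the family $\mathcal C$, and truncate with trace-norm error less than $t$. Keep the truncated vector and Bob's channels fixed, and let Alice's POVM vary. The possible outputs form a compact convex set $\mathcal O$, at distance less than $t$ from every point of $\mathcal C$.

Suppose that $\rho_x\notin\mathcal O$. Then there is an affine function $f$, whose linear part has norm one, with $f(\rho_x)>\max_{\mathcal O}f$. Some point of $\mathcal C$ has $f=f(\rho_x)+t$, and so lies at distance more than $t$ from $\mathcal O$. This is a contradiction.
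\end{proof}

By Proposition \ref{infinite}, the invertibility hypothesis cannot be omitted.

\end{document}
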